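\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\eps}{\epsilon}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{On the Disjoint Occurrence of Increasing Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the van den Berg--Kesten inequality, the typical member of an increasing family of measure
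$1/2$ cannot be split into two parts that both belong to the family. We prove that this is the
only restriction on how members can be split. For every intersecting $\I\subset 2^{[k]}$ there
is an intersecting family of measure $1/2-o(1)$, almost all of whose members can be cut into
$k$ parts so that the parts indexed by any $I\in\I$ form a member again.

We derive three sharp consequences. The number of disjoint occurrences of an increasing family
need not be concentrated: its law can approximate any law on $\{k,\ldots,2k+1\}$. The bounded
differences inequality fails when the partition into blocks may depend on the point. Finally,
a random half of the vertices of a hypergraph can contain a matching of two thirds of the
maximum size with probability $1/2-o(1)$, while beyond two thirds the probability is at most
$1/3$. The location of this jump is found exactly for every matching number.
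\end{abstract}

\section{Introduction}
\label{sec:intro}

\begin{definition}
We regard the points of $\Omega_n=\{0,1\}^n$ as subsets of $[n]$, and write $\mu$ for the uniform
measure and $\bar x$ for the complement of $x$. A family $\A\subset\Omega_n$ is \emph{increasing}
if it is closed under taking supersets. It is \emph{intersecting} if $x\cap y\ne\emptyset$ for all
$x,y\in\A$. For increasing $\A,\B$, the family $\A\bx\B$ consists of the unions $y\cup z$ with
$y\in\A$, $z\in\B$ and $y\cap z=\emptyset$.
\end{definition}

The two basic correlation inequalities for increasing families, due to van den Berg and
Kesten~\cite{BK} and to Harris~\cite{Harris}, are
\begin{equation}\label{Eq:BKH}
\mu(\A\bx\B)\le\mu(\A)\mu(\B)\le\mu(\A\cap\B).
\end{equation}
Together they say that correlated families have to use common coordinates.
Talagrand~\cite{Tal96}, and then Kalai, Keller and Mossel~\cite{KKM}, compared the correlation
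with the amount of this common use, as measured by influences. A recent sharpening of Harris'
inequality by Chang, Liu and Liu~\cite{CLL} proved Chv\'atal's conjecture. Here we study the
\emph{pattern} of the common use. In which ways can the witnesses of an increasing family, that
is, the members of the family inside a given point, overlap?

\begin{definition}
For an increasing $\A\subset\Omega_n$ with $\emptyset\notin\A$, let $\nu_\A(x)$ be the largest
number of pairwise disjoint members of $\A$ contained in $x$.
\end{definition}

Thus $\nu_\A(x)$ is the matching number of the hypergraph that $\A$ induces on $x$. One reason
for our question is the concentration of this random variable. If the minimal members of $\A$
have at most $r$ elements, then at most $r\nu_\A(x)$ elements of $x$ lower $\nu_\A$ when they are
removed, and the Efron--Stein inequality gives
\begin{equation}\label{Eq:ES}
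\Var(\nu_\A)\le \frac r2\,\E[\nu_\A].
\end{equation}
Baron and Kahn~\cite{BaronKahn} bound the upper tail in terms of the expected number of
witnesses, which can be far larger than $\E[\nu_\A]$. With no assumption on $\A$,
the left half of~\eqref{Eq:BKH} gives
\begin{equation}\label{Eq:NBU}
\mu(\nu_\A\ge i+j)\le\mu(\nu_\A\ge i)\,\mu(\nu_\A\ge j).
\end{equation}
This is a form of negative dependence between disjoint occurrences. It suggests that the factor
$r$ in~\eqref{Eq:ES} is unnecessary, or at least that $\nu_\A$ is concentrated whenever its mean
is large.

\bigskip

Another reason comes from extremal set theory. For $1\le j\le K$, put
\[
P(K,j)=\sup\big\{\mu(\nu_\A\ge j):\ n\ge1,\ \A\subset\Omega_n\setminus\{\emptyset\}
\text{ increasing},\ \nu_\A([n])\le K\big\}.
\]
In 1974, Erd\H{o}s and Kleitman~\cite{EK} conjectured that a maximal family of nonempty sets
without $K+1$ pairwise disjoint members has measure at least $1-2^{-K}$. For $n\ge K$, such a
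family $\A$ is increasing, and $x\notin\A$ exactly when $\nu_\A(\bar x)=K$. So the conjecture
says that $P(K,K)=2^{-K}$, the value given by $K$ singletons. The best bound known to us that is
uniform in $n$ is the following result of~\cite{BLST}. A refinement that depends on $n$ appears
in~\cite{GWX}.

\begin{theorem}[Buci\'c, Letzter, Sudakov and Tran]
$P(K,K)\le 1/(K+1)$.
\end{theorem}

Since $\nu_\A(x)+\nu_\A(\bar x)\le K$, the mean of $\nu_\A$ is at most $K/2$. If $\nu_\A$ were
concentrated, then $P(K,j)$ would tend to zero as $K\to\infty$ whenever $j\ge(1/2+\delta)K$.
This is what happens for $K$ singletons, and by~\eqref{Eq:ES} it happens whenever $r=o(K)$.

\bigskip

Both expectations are wrong, because witnesses can overlap in every pattern that does not
require two of them to be disjoint.

\begin{definition}
A \emph{$k$-colored family} is a family $\G\subset\Omega_n$ together with a partition
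$x=x^1\cup\cdots\cup x^k$ of each $x\in\G$. The partition may depend on $x$ arbitrarily, and
parts may be empty. For $I\subset[k]$ we write $x^I=\bigcup_{i\in I}x^i$.
\end{definition}

\begin{theorem}\label{Thm:Main}
Let $\I$ be a nonempty family of subsets of $[k]$.

\mn{\rm(a)} If $\I$ is intersecting, then for every $\eps>0$ there are $n$ and a $k$-colored
family $\G\subset\Omega_n$ with $\mu(\G)\ge 1/2-\eps$, such that
\begin{equation}\label{Eq:Main}
x^I\cap y^J\ne\emptyset\qquad\text{for all }x,y\in\G\text{ and all }I,J\in\I .
\end{equation}

\mn{\rm(b)} If $\I$ is not intersecting, then even the weaker condition that
$x^I\cap y\neq\emptyset$ for all $x,y\in\G$ and $I\in\I$ forces $\mu(\G)\le1/3$.
\end{theorem}

Part~(b) is an argument from~\cite{BLST}; the new statement is~(a). The increasing family
generated by all the sets $x^I$ is intersecting, so it has measure at most $1/2$ and differs from
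$\G$ in measure at most $\eps$. For example, almost every member of this family can be cut into
three parts, any two of which form a member, if we take $\I=\{I\subset[3]:|I|\ge2\}$.

\medskip

For $\nu_\A$, the outcome is that within a window of ratio two it can imitate any increasing
function. Write $\Maj_V(x)=1$ if $|x\cap V|>|V|/2$, and $\Maj_V(x)=0$ otherwise.

\begin{theorem}\label{Thm:Universal}
Let $k\ge0$, let $f:\Omega_m\to\{k,k+1,\ldots,2k+1\}$ be increasing, and let $\eps>0$. There are
$n$, disjoint sets $V_1,\ldots,V_m\subset[n]$ and an increasing $\A\subset\Omega_n$ such that
\[
\nu_\A(x)=f\big(\Maj_{V_1}(x),\ldots,\Maj_{V_m}(x)\big)
\]
outside a set of measure $\eps$. Every probability distribution on $\{k,\ldots,2k+1\}$ is a limit
of distributions of functions $\nu_\A$. For every $k$, this last statement is false for
$\{k,\ldots,2k+2\}$.
\end{theorem}

In particular, $\Var(\nu_\A)$ can be $(1/9-o(1))\E[\nu_\A]^2$ while $\E[\nu_\A]\to\infty$.

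\medskip

The second consequence concerns concentration of measure. If $[n]$ is split into $k$ fixed
blocks, then any two families of constant measure contain two points that differ in only
$O(\sqrt k)$ blocks~\cite{McD}. Talagrand's convex distance inequality~\cite{Tal95} shows that in
a weighted Hamming distance the weights may depend on the point at no essential cost; see
Gillott~\cite{Gillott} for a recent generalization. The blocks cannot be allowed to depend on
the point.

\begin{corollary}\label{Cor:Blocks}
For every $a\ge1$ and $\eps>0$ there are $n$, families $\G,\D\subset\Omega_n$ of measure at least
$1/2-\eps$, and for each $x\in\G$ a partition of $[n]$ into $2a+1$ blocks, such that every
$y\in\D$ differs from $x$ in at least $a+1$ blocks. With $a+2$ in place of $a+1$, the same property
forces $\mu(\G)\le(1-\mu(\D))^2$.
\end{corollary}

The third consequence determines $P(K,j)$ for all $j$ up to two thirds of $K$.

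\begin{theorem}\label{Thm:TwoThirds}
Let $1\le j\le K$. Then
\[
\begin{array}{ll}
P(K,j)=1 &\text{ if }\ 2j\le K,\\[2pt]
P(K,j)=1/2 &\text{ if }\ K<2j\ \text{ and }\ 3j\le 2K+1,\\[2pt]
P(K,j)=P(2,2)\in[1/4,1/3] &\text{ if }\ 3j=2K+2,\\[2pt]
P(K,j)\le P(2,2) &\text{ if }\ 3j>2K+2.
\end{array}
\]
\end{theorem}

So there is no decay at all between $K/2$ and $2K/3$. We do not settle the Erd\H{o}s--Kleitman
conjecture, which is the endpoint $j=K$, and we do not improve the bound of~\cite{BLST}.
Theorem~\ref{Thm:TwoThirds} does rule out proving the conjecture through concentration of
$\nu_\A$ about its mean.

\medskip

All of these results come from the following lemma.

\begin{lemma}\label{Lemma:Key}
For every $m\ge1$ and $\eps>0$ there are $n$, a family $\G\subset\{x\in\Omega_n:|x|>n/2\}$ with
$\mu(\G)\ge1/2-\eps$, and subsets $W_1(x),\ldots,W_m(x)$ of each $x\in\G$, such that:

\mn{\rm(a)} No element lies in three of the sets $W_1(x),\ldots,W_m(x)$.

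\mn{\rm(b)} If $Q(x)$ denotes the set of elements that lie in two of them, then
\[
W_a(x)\cap\big(y\setminus Q(y)\big)\ne\emptyset\qquad\text{for all }x,y\in\G\text{ and }a\in[m].
\]
\end{lemma}

The lemma is proved with the random DNF that Talagrand introduced in~\cite{Tal96}, in the range
where O'Donnell and Wimmer~\cite{OW} showed that it approximates majority. What we add is the
control of the overlaps, and in particular the fact that they can be deleted from $y$ in~(b).
Theorem~\ref{Thm:Main} is obtained by composing the lemma with itself, with the roles of $x$ and
$y$ exchanged between the two levels. This exchange is modeled on Shor's nine-qubit
code~\cite{Shor}. The statement of Theorem~\ref{Thm:Main} also has a quantum counterpart: an
access structure admits a quantum secret sharing scheme exactly when no two authorized sets are
disjoint~\cite{Gottesman}. No quantum result is used below.

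\medskip

Section~\ref{sec:witnesses} contains the proof of Lemma~\ref{Lemma:Key}, and
Section~\ref{sec:patterns} those of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Blocks}.
In Section~\ref{sec:concentration} we turn colored families into hypergraphs and obtain
Theorem~\ref{Thm:Universal}. Theorem~\ref{Thm:TwoThirds} is proved in Section~\ref{sec:half},
and Section~\ref{sec:open} lists the questions that remain.

\section{Witnesses with Small Overlaps}
\label{sec:witnesses}

\subsection{Preliminaries}

\begin{notation}
For $\G\subset\Omega_n$, let $\bar\G=\{\bar x:x\in\G\}$. A \emph{transversal} of $\G$ is a set that
meets every member of $\G$. A \emph{$p$-random} subset of a set contains each of its elements
independently with probability $p$.
\end{notation}

We use two known relatives of the van den Berg--Kesten inequality.

\begin{theorem}\label{Thm:Known}
{\rm(a) (Talagrand~\cite{Tal94}; see also~\cite{Reimer})} For increasing $\A,\B\subset\Omega_n$,
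$\mu(\A\bx\B)\le\mu(\A\cap\bar\B)$.

\mn{\rm(b) (Reimer~\cite{Reimer})} Let $\F,\G\subset\Omega_n$ be arbitrary. Suppose that for each
$x\in\G$ there are disjoint $S_1,S_2\subset[n]$ such that every point that agrees with $x$ on $S_1$
or on $S_2$ lies in $\F$. Then $\mu(\G)\le\mu(\F)^2$.
\end{theorem}

The next claim follows the argument of~\cite{BLST}.

\begin{claim}\label{Claim:Third}
If every member of $\G$ contains two disjoint transversals of $\G$, then $\mu(\G)\le1/3$.
\end{claim}

\begin{proof}
Let $\F$ be the increasing family of all transversals of $\G$. Then $\G\subset\F\bx\F$, so
$\mu(\G)\le\mu(\F\cap\bar\F)$ by Theorem~\ref{Thm:Known}(a). If $x\in\G$, then $x\in\F$ and
$\bar x\notin\F$. Hence $\G\subset\F\setminus\bar\F$ and $\bar\G\subset\bar\F\setminus\F$. The
families $\G$, $\bar\G$ and $\F\cap\bar\F$ are therefore disjoint, and each has measure at least
$\mu(\G)$.
\end{proof}

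\subsection{Proof of Lemma~\ref{Lemma:Key}}

We may assume $\eps<1/2$. By the central limit theorem there is $\delta>0$ such that, for all
large $n$, the family
\[
\mathcal{L}=\big\{x\in\Omega_n:\ \delta\sqrt n\le |x|-n/2\le\sqrt n/\delta\big\}
\]
has measure at least $(1-\eps)/2$. Fix $C$ with $e^{C\delta}\ge\max(2m,20/\eps)$, and put
\[
p=\frac{C}{\sqrt n},\qquad N=\big\lceil(1-p)^{-n/2}\big\rceil .
\]
Asymptotic notation refers to $n\to\infty$ with $m,\delta,C$ fixed, and is uniform over
$x\in\mathcal L$.

Let $T_1,\ldots,T_N$ be independent $p$-random subsets of $[n]$, which we call \emph{terms}.
Call $x\in\mathcal L$ \emph{good} if the following three conditions hold.
\begin{enumerate}
\item[(i)] At least $m$ terms are contained in $x$. We let $W_1(x),\ldots,W_m(x)$ be the first $m$.
\item[(ii)] No element lies in three of these $m$ terms, and $|Q(x)|\le n^{1/4}$.
\item[(iii)] No term is contained in $\bar x\cup Q(x)$.
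\end{enumerate}
Let $\G$ be the family of good points. It satisfies~(a) by~(ii). It satisfies~(b) because
$W_a(x)$ is a term, and~(iii) for $y$ says that every term meets $y\setminus Q(y)$. We show that
each $x\in\mathcal L$ is good with probability at least $1-\eps$. Then some choice of the terms
gives $\mu(\G)\ge(1-\eps)^2/2\ge1/2-\eps$.

Fix $x\in\mathcal L$ and write $|x|=n/2+s$. A term is contained in $x$ with probability
$q=(1-p)^{n/2-s}=o(1)$, and
\[
e^{C\delta}\le(1-p)^{-s}\le Nq\le2(1-p)^{-s}=O(1).
\]
The number of terms contained in $x$ is binomial with mean $Nq\ge2m$. By Chebyshev's inequality,
(i) fails with probability at most $4/(Nq)\le4e^{-C\delta}$.

Now condition on the set of indices $t$ with $T_t\subset x$. The terms remain independent, and
those contained in $x$ are $p$-random subsets of $x$. Given~(i), the expected number of elements
in three of the sets $W_a(x)$ is at most $m^3np^3=o(1)$. The expected size of $Q(x)$ is at most
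$m^2np^2=O(1)$. By Markov's inequality, (ii) fails with probability $o(1)$.

It remains to bound the probability that (i) and (ii) hold and (iii) fails. A term that is
contained both in $x$ and in $\bar x\cup Q(x)$ lies in $Q(x)$, and so has at most $n^{1/4}$ elements.
Since $p|x|\ge C\sqrt n/2$, the expected number of terms of this size inside $x$ is
\[
Nq\cdot\Pr\big[\mathrm{Bin}(|x|,p)\le n^{1/4}\big]=o(1).
\]
For the other terms, condition also on the values of the terms inside $x$. This determines
$Q(x)$. Each remaining term is a $p$-random set conditioned on not being contained in $x$, so it
lies in $\bar x\cup Q(x)$ with probability at most $(1-p)^{|x|-|Q(x)|}/(1-q)$. The sum of these
probabilities is at most
\[
\frac{2(1-p)^{s-n^{1/4}}}{1-q}\le(2+o(1))e^{-C\delta}.
\]
Altogether, $x$ fails to be good with probability at most $6e^{-C\delta}+o(1)$. This is less than
$\eps$ for large $n$. \qed

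\section{Every Intersecting Pattern Occurs}
\label{sec:patterns}

Let $\I$ be a nonempty intersecting family of subsets of $[k]$. We apply Lemma~\ref{Lemma:Key} with
$m=|\I|$, and index the witnesses as $W_I(x)$, $I\in\I$. For $I,J\in\I$, possibly equal, let
\[
c(I,J)=\min(I\cap J).
\]

\subsection{A one-sided version}

\begin{lemma}\label{Lemma:OneSided}
For every $\eps>0$ there are $n$ and a $k$-colored family $\G\subset\{x\in\Omega_n:|x|>n/2\}$ with
$\mu(\G)\ge1/2-\eps$, such that $x^I$ is a transversal of $\G$ for all $x\in\G$ and $I\in\I$.
\end{lemma}

\begin{proof}
Take $\G$ from Lemma~\ref{Lemma:Key}, and let $x\in\G$. An element that lies in $W_I(x)$ and
$W_J(x)$ with $I\ne J$ gets the color $c(I,J)$. An element that lies in $W_I(x)$ only gets the
color $c(I,I)$. All other elements get the color $1$. By Lemma~\ref{Lemma:Key}(a) this is well
defined. We have $x^I\supset W_I(x)$, which is a transversal by Lemma~\ref{Lemma:Key}(b).
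\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}

Part~(b) follows from Claim~\ref{Claim:Third}, since $x^I$ and $x^J$ are disjoint transversals when
$I,J\in\I$ are disjoint.

The idea for~(a) is as follows. Lemma~\ref{Lemma:Key} provides two kinds of subsets of a point:
the witnesses $W_I(x)$, and the large set $x\setminus Q(x)$. A set of one kind always meets a set
of the other kind. We use two levels, and arrange that the colors in any $I\in\I$ cover two things.
They cover the large inner set at every coordinate of an outer witness, and they cover an inner
witness at every coordinate of the large outer set.

\mn\textbf{The family.} Let $\G_0\subset\Omega_n$ be given by Lemma~\ref{Lemma:Key} with error
$\eps/2$. Then let $\G_1\subset\Omega_\ell$ be given by the same lemma with error $\eps/(2n)$. Write
a point of $\Omega_{n\ell}$ as $X=(X_1,\ldots,X_n)$, where $X_v\in\Omega_\ell$ is the part of $X$ in
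the $v$th block. Put
\[
z(X)=\{v\in[n]:X_v\in\G_1\},\qquad \G=\{X: z(X)\in\G_0\}.
\]
We have $1/2-\eps/(2n)\le\mu(\G_1)\le1/2$. So the law of $z(X)$ is within total variation distance
$\eps/2$ of the uniform measure, and $\mu(\G)\ge1/2-\eps$.

\mn\textbf{The coloring.} Let $X\in\G$ and $z=z(X)$. The sets $W_I(z)$ and $Q(z)$ refer to $\G_0$.
For $v\in z$, the sets $W_J(X_v)$ and $Q(X_v)$ refer to $\G_1$. We color each $X_v$ separately.
\begin{enumerate}
\item If $v\notin z$, all of $X_v$ gets the color $1$.
\item If $v\in Q(z)$, then $v$ lies in exactly two sets $W_I(z)$ and $W_{I'}(z)$. All of $X_v$ gets
the color $c(I,I')$.
\item If $v\in z\setminus Q(z)$, let $I$ be the unique member of $\I$ with $v\in W_I(z)$, or an
arbitrary member of $\I$ if there is none. An element of $X_v$ gets the color
\[
\begin{array}{ll}
c(J,J')&\text{if it lies in $W_J(X_v)$ and in $W_{J'}(X_v)$, where $J\ne J'$,}\\
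c(I,J)&\text{if it lies in $W_J(X_v)$ and in no other witness of $X_v$,}\\
c(I,I)&\text{if it lies in no witness of $X_v$.}
\end{array}
\]
\end{enumerate}
This coloring has two properties.

\mn$(\alpha)$ \emph{If $I\in\I$ and $v\in W_I(z)$, then $X^I\supset X_v\setminus Q(X_v)$.}
Indeed, in case~2 all of $X_v$ has a color in $I$. In case~3, the elements outside $Q(X_v)$ have
colors of the form $c(I,J)$ or $c(I,I)$, and these lie in $I$.

\mn$(\beta)$ \emph{If $J\in\I$ and $v\in z\setminus Q(z)$, then $X^J\supset W_J(X_v)$.}
Indeed, we are in case~3, and the elements of $W_J(X_v)$ have colors of the form $c(J,J')$ or
$c(I,J)$. These lie in $J$.

\mn\textbf{The intersection.} Let $X,Y\in\G$ and $I,J\in\I$. By Lemma~\ref{Lemma:Key}(b) for $\G_0$,
there is a coordinate
\[
v\in W_I(z(X))\cap\big(z(Y)\setminus Q(z(Y))\big).
\]
Both $X_v$ and $Y_v$ belong to $\G_1$. By Lemma~\ref{Lemma:Key}(b) for $\G_1$, the $v$th block
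contains an element of
\[
W_J(Y_v)\cap\big(X_v\setminus Q(X_v)\big).
\]
This element lies in $X^I$ by~$(\alpha)$ and in $Y^J$ by~$(\beta)$, which proves~\eqref{Eq:Main}. \qed

\subsection{Proof of Corollary~\ref{Cor:Blocks}}

Apply Lemma~\ref{Lemma:OneSided} to $\I=\{I\subset[2a+1]:|I|\ge a+1\}$, and let $\D=\bar\G$. The
blocks of $x\in\G$ are $x^1\cup\bar x,x^2,\ldots,x^{2a+1}$. Suppose that $y\in\D$ agrees with $x$ on
the blocks indexed by some $I\in\I$. Then $x^I\subset y$, so $x^I$ misses $\bar y\in\G$, a
contradiction. Thus $y$ agrees with $x$ on at most $a$ blocks.

Conversely, suppose that every $y\in\D$ differs from every $x\in\G$ in at least $a+2$ blocks. Then a
point that agrees with $x$ on $a$ blocks is not in $\D$. There are two disjoint groups of $a$ blocks,
so Theorem~\ref{Thm:Known}(b) applies with $\F=\Omega_n\setminus\D$. \qed

\subsection{Two examples}

\textbf{Example 3.1.} The van den Berg--Kesten inequality has no fractional version. Let $\I$ be the
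set of lines of a projective plane of order $q$, and let $\A$ be generated by the sets $x^I$ of
Theorem~\ref{Thm:Main}. Then $\A$ is intersecting, so $\nu_\A\le1$ everywhere. However, each $x\in\G$
contains $q^2+q+1$ members $x^I$ of $\A$, and each element of $x$ lies in $q+1$ of them. So the
fractional matching number exceeds $q$ with probability at least $1/2-\eps$.

\mn\textbf{Example 3.2.} One might try to prove the Erd\H{o}s--Kleitman conjecture by showing that
$\mu(\G)\le2^{-j}$ whenever every member of $\G$ contains $j$ disjoint transversals of $\G$. This
is false for large $j$. The $5$-cycle has five vertex covers that induce matching number $1$ and six
that induce matching number $2$. Hence, if $\A$ is generated by the edges of $m$ disjoint $5$-cycles,
\[
\sum_{j=m}^{2m}2^j\,\mu\big(\{x:\bar x\notin\A,\ \nu_\A(x)=j\}\big)
=\Big(\frac{5\cdot2+6\cdot4}{32}\Big)^m=\Big(\frac{17}{16}\Big)^m .
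\]
One of the families in this sum has measure at least $2^{-j}(17/16)^m/(m+1)$. Each of its members
contains $j$ disjoint edges, and every edge is a transversal of it.

\section{The Number of Disjoint Occurrences}
\label{sec:concentration}

\subsection{From colorings to hypergraphs}

We would like to use the parts $x^i$ as the edges of a hypergraph. The difficulty is that a
matching could then combine parts of many different points $x$. The next lemma prevents this by
adding coordinates.

A \emph{packing} $\lambda$ of a finite set $V$ is a list of pairwise disjoint subsets
$P_{\lambda,1},\ldots,P_{\lambda,j(\lambda)}$ of $V$. Its \emph{pieces} are the pairs $\pi=(\lambda,i)$.
Pieces of different packings are regarded as different even if their sets $P_\pi$ coincide.

\begin{lemma}\label{Lemma:Labels}
Let $\Lambda$ be a finite nonempty collection of packings of $V$, and let $\eps>0$. There are a finite
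set $R$ disjoint from $V$ and an increasing family $\A$ of nonempty subsets of $V\cup R$ such that:

\mn{\rm(a)} For all but an $\eps$-fraction of the sets $w\subset R$, and for every $x\subset V$,
\[
\nu_\A(x\cup w)=\max_{\lambda\in\Lambda}\big|\{i:P_{\lambda,i}\subset x\}\big| .
\]

\mn{\rm(b)} If all the sets $P_\pi$ are nonempty, then $\nu_\A(V\cup R)$ is at most the largest number
of pairwise disjoint pieces that can be chosen from at most two packings.
\end{lemma}

\begin{proof}
Let $d$ be a large integer. For each set $\tau$ of one, two or three pieces, no two of which belong
to the same packing, take a new set $R_\tau$ of $5d$ elements. Let $R$ be the disjoint union of
these sets. A \emph{copy} of a piece $\pi$ consists of $P_\pi$ together with $2d$ elements of
$R_\tau$ for every $\tau\ni\pi$. Let $\A$ be the increasing family generated by all copies of all
pieces. Then $\nu_\A$ is the largest number of pairwise disjoint copies.

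(a) The number of sets $\tau$ does not depend on $d$. So for large $d$, all but an $\eps$-fraction of
the sets $w\subset R$ satisfy
\[
2d\le|w\cap R_\tau|<4d\qquad\text{for every }\tau .
\]
Fix such a $w$. Two disjoint copies of the same piece, or of pieces from different packings, use
$4d$ elements of some $R_\tau$. Hence disjoint copies inside $x\cup w$ are copies of distinct pieces
of a single packing, and these pieces are contained in $x$. Conversely, each $\tau$ contains at most
one piece of a given packing. So the pieces of that packing that are contained in $x$ have pairwise
disjoint copies inside $x\cup w$.

(b) Two copies of the same piece intersect, because $P_\pi\ne\emptyset$. Disjoint copies of pieces
from three different packings would use $6d$ elements of some $R_\tau$, which has only $5d$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Universal}}

Let $\G\subset\Omega_\ell$ be the $(2k+1)$-colored family given by Lemma~\ref{Lemma:OneSided} for
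$\I=\{I\subset[2k+1]:|I|\ge k+1\}$, with error $\eps/(4m)$. Let $V$ be the union of $m$ disjoint
blocks $V_1,\ldots,V_m$ of size $\ell$. Call $X=(X_1,\ldots,X_m)\subset V$ \emph{typical} if
$X_v\in\G\cup\bar\G$ for every $v$. The families $\G$ and $\bar\G$ are disjoint, so $X$ is typical with
probability at least $1-\eps/2$. For typical $X$, put
\[
z(X)=\{v:X_v\in\G\}=\{v:\Maj_{V_v}(X)=1\},
\]
and define a packing by
\[
P_{X,i}=\bigcup_{v\in z(X)}X_v^{\,i},\qquad 1\le i\le f(z(X)).
\]
Apply Lemma~\ref{Lemma:Labels} to these packings, with error $\eps/2$. For the first assertion, it
suffices to show that every typical $Y$ satisfies
\begin{equation}\label{Eq:Max}
\max_{X\text{ typical}}\big|\{i:P_{X,i}\subset Y\}\big|=f(z(Y)).
\end{equation}

Taking $X=Y$ gives one inequality. For the other, fix a typical $X$ and let
$I=\{i:P_{X,i}\subset Y\}$. If $|I|\le k$, then $|I|\le f(z(Y))$. Otherwise $I\in\I$. For every
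$v\in z(X)$, the set $Y_v$ then contains the transversal $X_v^I$ of $\G$. Therefore
$Y_v\notin\bar\G$, and so $v\in z(Y)$. Since $f$ is increasing, we get
$|I|\le f(z(X))\le f(z(Y))$. This proves~\eqref{Eq:Max}.

Conditioned on $X$ being typical, $z(X)$ is uniform on $\Omega_m$. So the law of $\nu_\A$ is within
$\eps$ of the law of $f$. Every law on $\{k,\ldots,2k+1\}$ whose probabilities are multiples of $2^{-m}$
is the law of a non-decreasing function of $\sum_v2^{-v}z_v$, and such a function is increasing
on $\Omega_m$. This gives the second assertion.

Finally, \eqref{Eq:NBU} gives $\mu(\nu_\A\ge2k+2)\le\mu(\nu_\A\ge k+1)^2$. Hence the uniform law on the
two points $k$ and $2k+2$ is not a limit of laws of functions $\nu_\A$. \qed

\section{Matchings in a Random Half}
\label{sec:half}

We prove Theorem~\ref{Thm:TwoThirds}. The main lower bounds come from the following consequence of
Lemma~\ref{Lemma:Labels}.

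\begin{claim}\label{Claim:Lower}
Let $j\le K$. Let $\G$ be a $j$-colored family with all parts nonempty, such that
$x^I\cap y^J\ne\emptyset$ whenever $x,y\in\G$ and $|I|+|J|>K$. Then $P(K,j)\ge\mu(\G)$.
\end{claim}

\begin{proof}
We may assume that $\G$ is nonempty. Apply Lemma~\ref{Lemma:Labels} to the packings
$(x^1,\ldots,x^j)$, $x\in\G$. By part~(b), the family $\A$ has no $K+1$ pairwise disjoint members.
By part~(a), $\mu(\nu_\A\ge j)\ge(1-\eps)\mu(\G)$. Let $\eps\to0$.
\end{proof}

\subsection{Up to two thirds}

Suppose that $2j\le K$, and let $\A=\{x:|x|>n/(K+1)\}$. Then $\nu_\A([n])\le K$. Since
$j/(K+1)<1/2$, we have $\mu(\nu_\A\ge j)\to1$ as $n\to\infty$. Thus $P(K,j)=1$.

If $2j>K$, then $\nu_\A(x)$ and $\nu_\A(\bar x)$ cannot both be at least $j$, so $P(K,j)\le1/2$.

Suppose in addition that $3j\le2K+1$. With $a=\lfloor j/2\rfloor$, this means $j+a\le K$. Apply
Theorem~\ref{Thm:Main}(a) to $\I=\{I\subset[2a+1]:|I|\ge a+1\}$. Every singleton is the intersection of
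two members of $\I$, so~\eqref{Eq:Main} with $x=y$ shows that all parts are nonempty. If $j=2a$, merge
the last part of each point into its first part. In either case we have a $j$-colored family $\G$ with
$\mu(\G)\ge1/2-\eps$, in which $x^I$ meets $y^J$ whenever $|I|,|J|\ge a+1$.

If $I,J\subset[j]$ and $|I|+|J|>K\ge j+a$, then indeed $|I|,|J|\ge a+1$. Claim~\ref{Claim:Lower}
gives $P(K,j)\ge1/2-\eps$ for every $\eps>0$. Hence $P(K,j)=1/2$.

\subsection{Beyond two thirds}

Let $\theta$ be the supremum of $\mu(\G)$ over all families $\G$ in which every member contains two
disjoint transversals of $\G$. Claim~\ref{Claim:Third} gives $\theta\le1/3$, and the family
$\{x:1,2\in x\}$ gives $\theta\ge1/4$. We show that $P(K,j)\le\theta$ when $3j\ge2K+2$, with equality
when $3j=2K+2$. The case $K=j=2$ then gives $\theta=P(2,2)$, and this completes the proof of
Theorem~\ref{Thm:TwoThirds}. Put $i=K-j+1$.

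\mn\textbf{The upper bound.} The condition $3j\ge2K+2$ means $2i\le j$. Let $\nu_\A([n])\le K$, and
let $\G=\{x:\nu_\A(x)\ge j\}$. A union of $i$ disjoint members of $\A$ is a transversal of $\G$, because
$i+j=K+1$. Every $x\in\G$ contains two disjoint unions of this kind. So $\mu(\G)\le\theta$.

\mn\textbf{The lower bound.} Let $3j=2K+2$, so that $j=2i$ and $K=3i-1$. The two families
\begin{align*}
\I_1&=\{I\subset[j]:\ |I|>i,\text{ or }|I|=i\text{ and }1\in I\},\\
\I_2&=\{I\subset[j]:\ |I|>i,\text{ or }|I|=i\text{ and }1\notin I\}
\end{align*}
are each intersecting. Therefore
\[
\{I\times[j]:I\in\I_1\}\cup\{[j]\times I:I\in\I_2\}
\]
is an intersecting family of subsets of $[j]\times[j]$. Apply Theorem~\ref{Thm:Main}(a) to it with
error $\eta$, and call the resulting family $\G_1\subset\Omega_\ell$. Each element of a member of $\G_1$
has a pair of colors in $[j]$. For $a\in\{1,2\}$, let $x^{I,a}$ be the set of elements of $x$ whose $a$th
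color lies in $I$. Then
\begin{equation}\label{Eq:TwoColorings}
x^{I,a}\cap y^{J,b}\neq\emptyset\qquad\text{for all }x,y\in\G_1,\ a,b\in\{1,2\},\ I\in\I_a,\ J\in\I_b .
\end{equation}

Let $\G_0\subset\Omega_n$ be any family as in the definition of $\theta$, and partition each $z\in\G_0$
into two transversals $z^1,z^2$ of $\G_0$. For $X=(X_1,\ldots,X_n)\in\Omega_{n\ell}$, put
$z(X)=\{v:X_v\in\G_1\}$, and let $\G=\{X:z(X)\in\G_0\}$. Since $1/2-\eta\le\mu(\G_1)\le1/2$, we have
$\mu(\G)\ge\mu(\G_0)-n\eta$. Color $X\in\G$ as follows. If $v\in z(X)^a$, each element of $X_v$ gets its
$a$th color. If $v\notin z(X)$, each element of $X_v$ gets the color $1$.

We claim that
\begin{equation}\label{Eq:Half}
X^I\cap Y^J\neq\emptyset\qquad\text{whenever }X,Y\in\G,\ |I|\ge i,\ |J|\ge i+1 .
\end{equation}
Choose $a$ with $I\in\I_a$. Since $z(X)^a$ is a transversal of $\G_0$, there are $b$ and $v$ with
$v\in z(X)^a\cap z(Y)^b$. The set $J$ lies in both $\I_1$ and $\I_2$. So~\eqref{Eq:TwoColorings}, applied to
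$X_v$ and $Y_v$, gives~\eqref{Eq:Half}.

Every singleton in $[2i]$ is the intersection of an $i$-set and an $(i+1)$-set, so~\eqref{Eq:Half} with
$X=Y$ shows that all parts are nonempty. If $|I|\le|J|$ and $|I|+|J|\ge K+1=3i$, then $|I|\ge i$ and
$|J|\ge i+1$. Thus Claim~\ref{Claim:Lower} applies, and $P(K,j)\ge\mu(\G_0)-n\eta$. Letting $\eta\to0$
and taking the supremum over $\G_0$, we obtain $P(K,j)\ge\theta$. \qed

\section{Open Problems}
\label{sec:open}

\textbf{Problem 6.1.} Suppose that every member of $\G$ contains two disjoint transversals of $\G$. Is
$\mu(\G)\le1/4$? By Section~\ref{sec:half}, this is equivalent to the Erd\H{o}s--Kleitman conjecture for
$K=2$. Example~3.2 shows that the analogous statement for many transversals is false.

\mn\textbf{Problem 6.2.} Which laws are limits of $\nu_\A/\E[\nu_\A]$ as $\E[\nu_\A]\to\infty$? Must each of
them be supported in an interval of the form $[t,2t]$? Our method meets a topological obstacle at this
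ratio. It spends one copy of Lemma~\ref{Lemma:OneSided} on each intersecting family of sets of colors. By
Lov\'asz's theorem~\cite{Lovasz}, covering the $r$-subsets of $[k]$ by intersecting families requires
$k-2r+2$ of them when $k\ge2r$.

\mn\textbf{Problem 6.3.} Is there a universal $c>0$ such that every increasing $\A$ satisfies
\[
\min\big\{\mu(\nu_\A=0),\ \mu(\nu_\A\ge k)\big\}\le e^{-ck}\,?
\]
Inequality~\eqref{Eq:NBU} gives only $O(\log k/k)$. A positive answer would give $P(K,K)\le e^{-cK}$. By
Theorem~\ref{Thm:Universal}, the statement is false if $\nu_\A=0$ is replaced by $\nu_\A\le k/2$.

\end{document}
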